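\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ave}{\operatorname*{Ave}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Asymptotically Hilbertian spaces which fail the a.p.]{Sharp growth rates for asymptotically Hilbertian spaces which fail the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza, Garc\'{\i}a and Johnson found a space of type 2 which fails the approximation property and in which, after passing to a subspace of codimension $m^{\log\log m}$, all $m$-dimensional subspaces are uniformly Euclidean. We show that the optimal codimension for spaces of type 2 is $m^{c\log\log\log m}$. For general spaces we also find the optimal codimension, which is $m^{o(1)}$. Finally, there is a space failing the approximation property whose $n$-dimensional subspaces are $O((\log^*n)^{1+\varepsilon})$-Euclidean, and no such space exists for $\varepsilon=0$.
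\end{abstract}

\maketitle

\section{Introduction}

We study how near to Hilbert space a Banach space can be while failing the approximation property (a.p.). For two standard measures of nearness we locate the growth rate at which counterexamples begin to exist.

Our examples are completions of a direct sum of Euclidean spaces $\ell_2^{N_l}$. The norm is altered near a large family of almost orthogonal directions which link consecutive summands. In Davie's construction \cite{D} the ratio $N_{l+1}/N_l$ is bounded. Here $N_{l+1}$ may be far larger than $N_l$, and this is the main source of the gain.

We begin with the definitions. Scalars are real. Let $d_m(X)$ be the supremum of the Banach--Mazur distances $d(E,\ell_2^{\dim E})$ over $E\subset X$ with $\dim E\le m$. Let $H_X(m,K)$ be the least codimension of a closed subspace $Y\subset X$ with $d_m(Y)\le K$. The space $X$ is \textsl{asymptotically Hilbertian} if, for some $K$, this is finite for all $m$. We write $\log^{(r)}$ for the $r$-th iterate of the natural logarithm. Put
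\[
\tow(s)=s\quad(0\le s\le1),\qquad \tow(s+1)=e^{\tow(s)}\quad(s\ge0),
\]
and let $\log^*$ be the inverse function. Up to an error of at most 1, $\log^*m$ is the number of logarithms needed to bring $m$ below 1.

Johnson \cite{J} showed that a space of type 2 has the a.p.\ if $H_X(m,K)\le K\log m$ for infinitely many $m$. Pisier \cite{P} proved that weak Hilbert spaces have the a.p., and this covers the spaces of type 2 for which $H_X(m,K)$ grows polynomially (see \cite{CGJ}). In the opposite direction, Casazza, Garc\'{\i}a and Johnson \cite{CGJ} gave a space $Z$ of type 2 with $H_Z(m,K)\le m^{\log\log m}$ which has a subspace without the a.p. As for $d_n$, Reinov \cite{R} constructed spaces without the a.p.\ whose $n$-dimensional subspaces are $O(\log^{1+\varepsilon}n)$-Euclidean and $O(\log^{1+\varepsilon}n)$-complemented. He asked whether $O(\log n)$ is possible for either property. Johnson and Szankowski \cite{JS} proved that $X$ has the a.p.\ if $d_n(X)$ tends to infinity slowly enough, their rate being slower than every iterate of the logarithm. We know of no counterexamples with better estimates than those of \cite{CGJ} and \cite{R}.

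Our first theorem closes the gap for spaces of type 2.

\begin{theorem}\label{A}
\textup{(a)} There is a space $Z$ of type $2$, an $\ell_2$-sum of finite dimensional spaces, which has a subspace failing the a.p.\ and is such that for every $c>0$ there is $K$ with
\begin{equation}\label{eqA}
H_Z(m,K)\le m^{c\log\log\log m}\quad\text{for all large }m.
\end{equation}
\textup{(b)} For every $K\ge1$ there is $c>0$ such that every space $Z$ of type $2$ satisfying \eqref{eqA} has the a.p.
\end{theorem}

Without type 2 the answer is very different.

\begin{theorem}\label{B}
\textup{(a)} There is a space $X$ failing the a.p.\ such that for every $c>0$ there is $K$ with
\begin{equation}\label{eqB}
\log^*H_X(m,K)\le\log^*m-\frac{c}{\log\log^*m}\quad\text{for all large }m.
\end{equation}
\textup{(b)} For every $K\ge1$ there is $c>0$ such that every space $X$ satisfying \eqref{eqB} has the a.p.
\end{theorem}

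Informally, \eqref{eqB} says that about $c^{-1}\log\log^*m$ iterations of $H_X(\cdot,K)$ take $m$ down to $\log m$. By \eqref{growth} below it implies $H_X(m,K)=m^{o(1)}$, and indeed $H_X(m,K)\le u(m)$ for a function $u$ with $\log^{(r)}u(m)=o(\log^{(r)}m)$ for every $r$. So even sublinear growth of $H_X$ implies neither the a.p.\ nor the weak Hilbert property.

\begin{theorem}\label{C}
\textup{(a)} Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\sum_k1/\varphi(k)<\infty$. There is an asymptotically Hilbertian space $X$ of type $2$ which fails the a.p.\ and has $d_n(X)=O(\varphi(\log^*n))$.

\textup{(b)} If $X$ fails the a.p., then there is $C$ such that
\begin{equation}\label{eqC}
\sum_{k=1}^J\frac1{d_{\tow(k)}(X)}\le C\,d_{5^{2^J}}(X)^2\qquad(J\ge1).
\end{equation}
\end{theorem}

Take $\varphi(t)=t\log t\cdots\log^{(r-1)}t\,(\log^{(r)}t)^s$ for large $t$, where $r\ge1$. Then \emph{the condition $d_n(X)=O(\varphi(\log^*n))$ implies the a.p.\ if and only if $s\le1$}. Indeed, for $s\le1$ the left side of \eqref{eqC} is at least a multiple of $\log^{(r+1)}J$, while the right side is $O((\log^*J)^4)$. Thus (b) gives the theorem of \cite{JS} with the correct rate on this scale. Part (a), together with Maurey's extension theorem \cite[Corollary 12.24]{DJT}, answers both of Reinov's questions. The sufficient conditions for the a.p.\ stated above pass to subspaces.

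Several ingredients are borrowed. The averaged traces and random characters come from Enflo \cite{E} and Davie \cite{D}. Large almost orthogonal families are familiar from \cite{JL}. The maps of Lemma \ref{twist} are truncated versions of those of Kalton and Peck \cite{KP}. In Section 3, the passage from one scale to an exponentially larger one by means of nets goes back to \cite{J} and \cite{JS}, and the sampling is Maurey's empirical method with a change of density. Lemma \ref{mart} is a local form of martingale cotype \cite{P2}. Estimates of the kind in Lemma \ref{sample} are known (see \cite{TJ}), and we prove the crude forms that we need.

\section{the examples}

Since $\tow'\ge\tow$ on $[1,\infty)$, we have $\tow(t+\delta)-\tow(t)\ge\delta\tow(t)$ there. Taking $t=s-r-1$ shows that, for each fixed $r\ge0$ and all large $s$,
\begin{equation}\label{growth}
\log^{(r)}\tow(s+\delta)\ge e^{s^3}\log^{(r)}\tow(s)\qquad(\delta\ge1/s).
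\end{equation}
We also use the following fact. If $(v_i)_{i\in S}$ are unit vectors with mutual inner products at most $\eta$ in modulus, and $|S|\le1/\eta$, then their Gram matrix has norm at most 2. Hence
\begin{equation}\label{bessel}
\sum_{i\in S}\ip{h}{v_i}^2\le2|h|^2,\qquad\Bigl|\sum_{i\in S}t_iv_i\Bigr|^2\le2\sum_{i\in S}t_i^2.
\end{equation}

Let $(N_l)_{l\ge0}$ be integers with $N_0$ sufficiently large and $N_{l+1}\ge N_l^2$. Put $F_l=\ell_2^{N_l}$. Let $V$ be the algebraic direct sum of the $F_l$, with elements $h=(h_l)$ and Euclidean norm $|\cdot|$. For $j\ge1$ let $G_j$ be a power of $\mathbb Z_2$ with $N_j^3\le|G_j|<2N_j^3$. We regard these groups as disjoint.

\begin{lemma}\label{frames}
Suppose that to each $j\ge1$ is assigned an integer $j'$ with $0\le j'<j$ and $\log N_j\le N_{j'}^{1/4}$. There are unit vectors $a_i^l\in F_l$, for $i\in G_j$ and $j'\le l\le j$, such that:
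\begin{enumerate}
\item[(i)] $\Ave_{i\in G_j}\ip{Ta_i^l}{a_i^k}$ equals $N_l^{-1}\tr T$ if $k=l$, and $0$ if $k\ne l$, for every linear $T:F_l\to F_k$ with $j'\le k,l\le j$;
\item[(ii)] $|\ip{a_i^l}{a_{i'}^l}|\le N_l^{-1/3}$ whenever $i\ne i'$ and both vectors are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in G_j$ let $a_i^l=N_l^{-1/2}(\varepsilon_{jls}\chi_{jls}(i))_{s\le N_l}$. Here the signs $\varepsilon_{jls}$ and the characters $\chi_{jls}$ of $G_j$ are chosen independently and uniformly. At most $2N_j$ characters of $G_j$ are used, so they are distinct except with probability $2/N_j$. When they are distinct, (i) follows from their orthogonality.

Each inner product in (ii) is the mean of $N_l$ independent signs. It violates (ii) with probability at most $2\exp(-N_l^{1/3}/2)$. At most $4\exp(3N_l^{1/4})$ vectors are defined in $F_l$. For large $N_0$ the probabilities of all the bad events therefore sum to less than 1.
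\end{proof}

By Grothendieck's criterion \cite[Theorem 1.e.4]{LT}, $X$ fails the a.p.\ exactly when there are $y_n\in X$ and $y_n^*\in X^*$ with
\begin{equation}\label{groth}
\sum\|y_n^*\|\|y_n\|<\infty,\qquad\sum y_n^*(y)y_n=0\quad(y\in X),\qquad\sum y_n^*(y_n)=1.
\end{equation}
Let $X$ be the completion of $V$ in a norm for which the coordinate maps $\pi_l:h\mapsto h_l$ are continuous. For $T\in B(X)$ put $\beta_l(T)=N_l^{-1}\tr(\pi_lT|_{F_l})$.

\begin{lemma}\label{fail}
Let $j_0<j_1<\cdots$. Suppose that $\beta_{j_r}-\beta_{j_{r-1}}$ is a finite average of functionals $T\mapsto x^*(Tx)$ with $\|x^*\|\|x\|\le c_r$, where $\sum c_r<\infty$. Then $X$ fails the a.p.
\end{lemma}

\begin{proof}
The limit $\beta=\lim\beta_{j_r}$ has the form $\beta(T)=\sum y_n^*(Ty_n)$ with $\sum\|y_n^*\|\|y_n\|<\infty$, and $\beta(I)=1$. It vanishes on $y^*\otimes y$ for $y\in V$, and so by continuity for all $y\in X$. This gives \eqref{groth}.
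\end{proof}

\subsection*{The spaces of type 2}
Take $j'=j-1$, and let $L_j\ge3$ be numbers with
\begin{equation}\label{H}
\log L_j\cdot\log(L_j\log N_j)\le\tfrac1{100}\log N_{j-1}.
\end{equation}
Then Lemma \ref{frames} applies. For $i\in G_j$ put
\[
u_i=a_i^j+a_i^{j-1},\qquad v_i=(a_i^j-a_i^{j-1})/\sqrt2.
\]
The $v_i$, $i\in G_j$, are unit vectors with mutual inner products at most $N_{j-1}^{-1/3}$ in modulus. Moreover,
\begin{equation}\label{uv}
|\ip{u_{i'}}{v_i}|\le2N_{j-1}^{-1/3}\qquad(i\in G_j,\ i'\in\textstyle\bigcup_kG_k).
\end{equation}
This includes the case $i'=i$, in which the inner product is 0.

Fix $j$ and write
\[
L=L_j,\qquad D=\lfloor N_{j-1}^{1/10}\rfloor,\qquad\theta=\frac{2\log L}{\log D}\le\frac{21\log L}{\log N_{j-1}}.
\]
By \eqref{H} we have $\theta\le1$, $L\log N_j\le N_{j-1}^{1/100}$ and $(L^2\log N_j)^\theta\le2$. Let $w_r=L^2r^{-\theta}$ for $r\le D$ and $w_r=0$ for $r>D$, so that $w_D=1$. Let $W_j$ be $F_{j-1}\oplus F_j$ with the norm
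\[
\|h\|_j^2=|h|^2+\max\sum_rw_r\ip{h}{v_{i_r}}^2,
\]
where the maximum is over all enumerations $(i_r)$ of $G_j$.

\begin{lemma}\label{local}
The type $2$ constants of the $W_j$ are uniformly bounded, and
\[
d_m(W_j)\le\min\bigl(2L_j,\;5m^{11\log L_j/\log N_{j-1}}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{bessel}, $|h|\le\|h\|_j\le2L|h|$, which gives the bound $2L$.

Given $h^1,\dots,h^n\in W_j$, enumerate $G_j$ so that $\sigma_r^2=\sum_k\ip{h^k}{v_{i_r}}^2$ is nonincreasing. Let $\Gamma\ge1$ be an integer with $\Gamma D\le N_{j-1}^{1/3}$. By \eqref{bessel},
\begin{equation}\label{sig}
\sigma_r^2\le\frac2{\Gamma s}\sum_k|h^k|^2\qquad(s\le D,\ r>\Gamma s).
\end{equation}
For $h\in W_j$ write $y_r=\ip{h}{v_{i_r}}$ and $q(h)=|h|^2+\sum w_ry_r^2$. Then $q$ is a quadratic form and $q(h)\le\|h\|_j^2$.

Put $c_s=w_s-w_{s+1}\ge0$, so that $\sum c_s=L^2$. Then $\|h\|_j^2=|h|^2+\sum_{s\le D}c_sT_s$, where $T_s$ is the sum of the $s$ largest of the $y_r^2$. We have
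\[
T_s\le\sum_{r\le\Gamma s}y_r^2+s\max_{r>\Gamma s}y_r^2,\qquad
\sum_{s\le D}c_s\sum_{r\le\Gamma s}y_r^2=\sum_{r\le\Gamma D}w_{\lceil r/\Gamma\rceil}y_r^2.
\]
The weight $w_{\lceil r/\Gamma\rceil}$ is at most $\Gamma^\theta w_r$ for $r\le D$, and at most $\Gamma^\theta$ for $r>D$. Using \eqref{bessel} again, we get
\begin{equation}\label{key}
\|h\|_j^2\le3\Gamma^\theta q(h)+\sum_{s\le D}c_s\,s\max_{r>\Gamma s}y_r^2.
\end{equation}

First let $(h^k)$ be an orthonormal basis of a subspace $E$ of dimension at most $m\le D$, and take $\Gamma=\lceil mL^2\rceil$. For $h\in E$ we have $y_r^2\le\sigma_r^2|h|^2$. By \eqref{sig} the last sum in \eqref{key} is at most $2|h|^2$. Hence $q(h)\le\|h\|_j^2\le20m^\theta q(h)$ on $E$, and $d_m(W_j)\le5m^{\theta/2}$. For $m>D$ this bound follows from $2L=2D^{\theta/2}$.

Next let the $h^k$ be arbitrary, let $h=\sum\gamma_kh^k$ with independent standard Gaussian variables $\gamma_k$, and take $\Gamma=\lceil L^2\log N_j\rceil$. Then $\Gamma^\theta\le4$ and $\E q(h)\le\sum\|h^k\|_j^2$. Each $y_r$ is Gaussian with variance $\sigma_r^2$, so
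\[
\E\max_{r>\Gamma s}y_r^2\le C\log N_j\max_{r>\Gamma s}\sigma_r^2.
\]
Now \eqref{sig} and \eqref{key} give $\E\|h\|_j^2\le C'\sum\|h^k\|_j^2$.
\end{proof}

Let $Z=(\sum_{j\ge1}W_j)_2$, which has type 2. Embed $V$ in $Z$ by $h\mapsto(h_{j-1}+h_j)_j$, and let $X$ be its closure. For $h\in V$ we write $\|h\|_j$ for $\|h_{j-1}+h_j\|_j$. By \eqref{uv},
\[
\|u_i\|_k^2\le2+4L_k^2N_{k-1}^{1/10-2/3}\le3
\]
for all $i$ and $k$. For $i\in G_j$ this quantity vanishes unless $|k-j|\le1$, so $\|u_i\|\le3$. The functional $u_i^*=\sqrt2\ip{\cdot}{v_i}$ satisfies $|u_i^*(h)|\le\sqrt2\|h\|_j/L_j$. By Lemma \ref{frames}(i),
\[
\Ave_{i\in G_j}u_i^*(Tu_i)=\beta_j(T)-\beta_{j-1}(T).
\]
So, by Lemma \ref{fail}, \emph{$X$ fails the a.p.\ whenever $\sum1/L_j<\infty$.} Note also that $(\sum_{j>l}W_j)_2$ has codimension at most $2N_l$ in $Z$, and that $d_m$ of an $\ell_2$-sum is the supremum of $d_m$ over the summands.

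\begin{proof}[Proof of Theorem \ref{A}(a)]
Take $N_j=N_0^{2^j}$ and $L_j=3j^2$. Then \eqref{H} holds if $N_0$ is large. Given $c>0$ and a large $m$, let $l$ be the largest integer with $2N_l\le m^{c\log^{(3)}m}$. Then
\[
\log N_l\ge\tfrac c3\log m\,\log^{(3)}m,\qquad l+1\le2\log\log m,\qquad\log L_{l+1}\le3\log^{(3)}m.
\]
The ratio $\log L_j/\log N_{j-1}$ decreases for $j\ge2$. Hence Lemma \ref{local} gives $d_m(W_j)\le5e^{99/c}$ for all $j>l$. This is \eqref{eqA} with $K=5e^{99/c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Replacing $\varphi(t)$ by $\min(\varphi(t),1+t^2)$, we may assume that $\varphi(t)\le1+t^2$. Take $N_j=\lceil\tow(s_0+j/2)\rceil$ and $L_j=3\varphi(j/2)$. For large $s_0$, \eqref{growth} gives $N_{j+1}\ge N_j^2$, condition \eqref{H}, and $11\log L_j\log N_{j-2}\le\log N_{j-1}$. Thus $X$ fails the a.p., and
\begin{equation}\label{high}
d_m(W_j)\le5e\qquad(j\ge2,\ m\le N_{j-2}).
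\end{equation}
In particular $X$ is asymptotically Hilbertian. If $m>N_{j-2}$, then $j/2\le\log^*m$, so $d_m(W_j)\le2L_j\le6\varphi(\log^*m)$. Hence $d_m(X)=O(\varphi(\log^*m))$.
\end{proof}

\subsection*{The space of Theorem \ref{B}}
Here each summand is tied to the next by a bounded nonlinear map which is almost linear on subspaces of small dimension.

Let $D\ge3$. Let $(a_i)_{i\in I}\subset F$ and $(b_i)_{i\in I}\subset F'$ be finite families of unit vectors in Euclidean spaces, each with mutual inner products at most $D^{-4}$ in modulus. Put $\kappa(t)=\max(0,1+\log t/\log D)$ for $0<t\le1$, and $\kappa(0)=0$. Define a homogeneous map $R:F\to F'$ by
\[
Rh=\sum_i\kappa\bigl(|\ip{h}{a_i}|/|h|\bigr)\ip{h}{a_i}\,b_i,\qquad R0=0.
\]
Define $R':F'\to F$ in the same way, with the two families interchanged. Then $Ra_i=b_i$ and $R'b_i=a_i$. Also $Rh=0$ if $|\ip{h}{a_i}|\le|h|/D$ for all $i$.

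\begin{lemma}\label{twist}
Let $\epsilon=2/\log D$. For $h\in F$ and $y\in F'$,
\[
|Rh|\le2|h|,\qquad|\ip{Rh}{y}-\ip{h}{R'y}|\le\epsilon|h||y|.
\]
If $E\subset F$ and $\dim E\le m\le D$, there is a linear $\Lambda:E\to F'$ with $|Rh-\Lambda h|\le\epsilon(1+\log m)|h|$ on $E$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the length of the orthogonal projection of $a_i$ onto $E$. By \eqref{bessel}, any $D^4$ or fewer of the $\sigma_i^2$ sum to at most $2m$. So $S=\{i:\sigma_i>1/D\}$ has at most $2mD^2$ elements. The case $m=1$ shows that the sum defining $Rh$ has at most $2D^2$ nonzero terms, and then \eqref{bessel} gives $|Rh|\le2|h|$.

Let $|h|=|y|=1$, $t_i=|\ip{h}{a_i}|$ and $s_i=|\ip{y}{b_i}|$. Then
\[
|\ip{Rh}{y}-\ip{h}{R'y}|\le\sum s_it_i|\kappa(t_i)-\kappa(s_i)|,
\]
and at most $4D^2$ terms are nonzero. Since $st|\log(s/t)|\le(s^2+t^2)/2$, the sum is at most $2/\log D$ by \eqref{bessel}.

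Finally put $\Lambda h=\sum_{i\in S}\kappa(\sigma_i)\ip{h}{a_i}b_i$. For a unit vector $h\in E$ we have $t_i\le\sigma_i$, and so
\[
|Rh-\Lambda h|^2\le\frac2{\log^2D}\sum_{i\in S}t_i^2\log^2(\sigma_i/t_i).
\]
The terms with $\sigma_i\le mt_i$ sum to at most $2\log^2m$. Each of the others is at most $t_i\sigma_i\le\sigma_i^2/m$, so they sum to at most 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $s_0$ be large, and put
\[
s_{l+1}=s_l+\frac1{10\log s_l},\qquad N_l=\lceil\tow(s_l)\rceil.
\]
Since $s_{l+1}-s_l\ge1/s_l$, we have $s_l^2\ge s_0^2+2l$. By \eqref{growth},
\begin{equation}\label{gap}
\log N_0\ge10^4,\qquad\log N_l\ge10^{l+4}\log N_{l-1}.
\end{equation}
Let $j'$ be the least $l$ with $s_l\ge s_j-1/2$. Then $j'<j$, and $\log N_j\le1+\tow(s_{j'}-1/2)\le N_{j'}^{1/4}$. So Lemma \ref{frames} applies. For large $j$ we have $j-j'+1\ge5\log(s_j-1)\ge\frac52\log j$. Hence
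\begin{equation}\label{sum}
\sum_j2^{j'-j}<\infty.
\end{equation}

Let $R_l:F_l\to F_{l+1}$ and $R_l'$ be the maps defined by $D=N_l^{1/12}$ and the families $(a_i^l)$, $(a_i^{l+1})$, where $i$ runs through the union of the $G_j$ with $j'\le l<j$. The corresponding $\epsilon$ is $\epsilon_l=24/\log N_l$. For $i\in G_j$,
\begin{equation}\label{chain}
R_la_i^l=a_i^{l+1}\quad(j'\le l<j),\qquad R_ja_i^j=0.
\end{equation}
The last equality follows from Lemma \ref{frames}(ii), because $G_j$ is not used in $R_j$.

Define $\Phi:V\to V$ by $\Phi h=(z_l)$, where
\[
z_0=h_0,\qquad z_{l+1}=h_{l+1}-2R_lh_l.
\]
As $|h_{l+1}|\le|z_{l+1}|+4|h_l|$, we have $|h_l|\le5^l|\Phi h|$. For $y\in V$ consider the linear functional
\[
\lambda_y(h)=\sum_l\ip{h_l}{y_l}-2\sum_l\ip{h_l}{R_l'y_{l+1}}.
\]
By Lemma \ref{twist} and \eqref{gap},
\[
|\lambda_y(h)-\ip{\Phi h}{y}|\le2|y|\sum\epsilon_l|h_l|\le\tfrac1{10}|y||\Phi h|.
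\]
Therefore $\|h\|=\sup_{|y|\le1}|\lambda_y(h)|$ is a norm on $V$, and $\frac12|\Phi h|\le\|h\|\le2|\Phi h|$. Let $X$ be the completion. The coordinate maps are continuous on $X$.

For $i\in G_j$ put
\[
x_i=\sum_{l=j'}^j2^{l-j}a_i^l,\qquad x_i^*=\lambda_{a_i^j}=\ip{\cdot}{a_i^j-2a_i^{j-1}}.
\]
Then $\|x_i^*\|\le1$. By \eqref{chain}, $\Phi x_i=2^{j'-j}a_i^{j'}$, so $\|x_i\|\le2\cdot2^{j'-j}$. By Lemma \ref{frames}(i), $\Ave_{i\in G_j}x_i^*(Tx_i)=\beta_j(T)-\beta_{j-1}(T)$. So $X$ fails the a.p., by \eqref{sum} and Lemma \ref{fail}.

It remains to estimate $H_X$. Fix $p\ge3$. Let $V_l=\{h\in V:h_0=\dots=h_l=0\}$, whose closure has codimension at most $2N_l$. Let $E\subset V_l$ with $\dim E\le N_{l+p}$. For $k>l+p$, Lemma \ref{twist} and \eqref{gap} provide a linear map $\Lambda_k$ on $\pi_kE$ with
\[
|R_kh_k-\Lambda_kh_k|\le48\cdot10^{-k-4}\,5^k|\Phi h|\qquad(h\in E).
\]
Define a linear map $U:E\to V$ by
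\[
Uh=\bigl(h_{l+1},\dots,h_{l+p+1},\,(h_{k+1}-2\Lambda_kh_k)_{k>l+p}\bigr).
\]
The parts of $Uh$ and $\Phi h$ beyond the index $l+p+1$ differ in norm by at most $|\Phi h|/10$. Their initial parts $h'$ and $z'$ satisfy $|z'|\le5|h'|$ and $|h'|\le5^{p+1}|z'|$. Hence
\[
\tfrac17|\Phi h|\le|Uh|\le(5^{p+1}+2)|\Phi h|.
\]
So $E$ is $K$-Euclidean with $K=5^{p+4}$. By approximation the same is true of subspaces of the closure of $V_l$ of dimension at most $N_{l+p}$.

Given a large $m$, choose $l$ with $N_{l+p-1}<m\le N_{l+p}$. Then $H_X(m,K)\le2N_l\le\tow(s_{l+1})$, and therefore
\[
\log^*m-\log^*H_X(m,K)\ge s_{l+p-1}-s_{l+1}\ge\frac{p-2}{10\log\log^*m}.
\]
Take $p\ge10c+2$.
\end{proof}

\begin{remark}
Like the space in \cite{CGJ}, the space $Z$ of Theorem \ref{A}(a) is the direct sum of two spaces all of whose subspaces have the a.p., and the argument is the same. Choose $j_1<j_2<\cdots$ so that $d_m(W_j)\le5e$ for $j>j_{k+1}$ and $m=\lceil\exp(2N_{j_k})\rceil$. Distribute the intervals $(j_k,j_{k+1}]$ alternately between two summands. Each summand has $H(m,5e)\le\log m$ infinitely often, so Johnson's theorem applies to its subspaces.
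\end{remark}

\begin{remark}\label{series}
The right side of \eqref{eqC} cannot be replaced by a constant. To see this, let $J_1=4$ and $J_{r+1}=2^{J_r}$. Split $\{0,1,2,\dots\}$ into consecutive intervals $I_r$ of lengths $J_r$. For $b\in I_r$ and $2^b\le t<2^{b+1}$ put $\psi(t)=r2^bJ_r$. Then $t\le\psi(t)\le4t^3$ and $\sum1/\psi(j)=\sum1/r=\infty$.

Let $B_b=\{j:2^b\le j<2^{b+1}\}$, and put $L_j=r\psi(j)$ for $j\in B_b$, $b\in I_r$. Take $N_j$ as in the proof of Theorem \ref{C}(a); then \eqref{H} and \eqref{high} still hold for large $s_0$. With $1/p_r=1/2+\log r/\log J_r$, let $X$ be the completion of $V$ under
\[
\|h\|^2=|h|^2+\sum_rr^{-2}\Bigl(\sum_{b\in I_r}\Bigl(\sum_{j\in B_b}\|h\|_j^2\Bigr)^{p_r/2}\Bigr)^{2/p_r}.
\]

Fix $r$. For $j\in B_b$ and $b\in I_r$, let $t_j=(2^bJ_r)^{-1/2}$, and choose signs $\varepsilon_j$ and elements $i_j\in G_j$ independently and uniformly. Put $x=\sum\varepsilon_jt_ju_{i_j}$ and $x^*=\sum\varepsilon_jt_j^{-1}u_{i_j}^*$, summing over these $j$. The estimates for $u_i$ and $u_i^*$ above, together with $J_r^{1/p_r-1/2}=r$ and H\"older's inequality, give $\|x\|\le C$ and $\|x^*\|\le\sqrt2\,r^{-2}$. The mean of $x^*(Tx)$ is the sum of $\beta_j(T)-\beta_{j-1}(T)$ over these $j$. By Lemma \ref{fail}, $X$ fails the a.p.

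Now let $E\subset V$ have dimension $m\ge3$. Up to a factor 2 we may split the norm according as $j\le2\log^*m$ or not. Since $\psi$ at least doubles from each $B_b$ to the next, the first part is at most $C\psi(2\log^*m)|h|$. By \eqref{high}, the second part is equivalent on $E$, with an absolute constant, to a seminorm induced from $(\sum_r\ell_{p_r}^{J_r}(\ell_2))_2$. Every $m$-dimensional subspace of $L_p$ is $m^{|1/p-1/2|}$-Euclidean \cite{L}, and $\ell_p(\ell_2)$ embeds isometrically in $L_p$. So $d_m$ of this sum is at most $\sup_r\min(m,J_r)^{1/p_r-1/2}=O(\log^*m)$. Thus $d_m(X)=O(\psi(2\log^*m))$, and $\sum_k1/d_{\tow(k)}(X)=\infty$.
\end{remark}

\section{the converses}

Throughout this section $X$ fails the a.p. Normalizing \eqref{groth}, we obtain a countable probability space $(\Omega,\mu)$ and functions $f:\Omega\to B_X$, $g:\Omega\to B_{X^*}$ such that
\[
\int\ip{g}{y}f\,d\mu=0\quad(y\in X),\qquad\tau:=\int\ip{g}{f}\,d\mu>0.
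\]
We write $\|\cdot\|_2$ for the norm of scalar or vector valued $L_2(\mu)$. A \emph{projection} will mean an orthogonal projection $Q$ of finite rank on $L_2(\mu)$. If $(\phi_l)$ is an orthonormal basis of its range, $Q$ acts on vector valued functions by $Qp=\sum\phi_l\int\phi_lp$. Let $e_n(Y)$ be the supremum of the norms on $L_2(\mu;Y)$ of the projections of rank at most $n$.

The operator $S\phi=\ip{g}{\int\phi f}$ on $L_2(\mu)$ satisfies $S^2=0$. Hence $\mathcal K+S\mathcal K$ is $S$-invariant for every subspace $\mathcal K$. If the range of a projection $Q$ is $S$-invariant, then $S$ is nilpotent on it, and so
\begin{equation}\label{nil}
\int\ip{g}{Qf}=\sum_l\ip{S\phi_l}{\phi_l}=0.
\end{equation}

We need some estimates which depend only on subspaces of small dimension. Suppose that $d_k(Y)\le K$ and that $\xi_1,\dots,\xi_m$ are independent symmetric random vectors in $Y$. Then
\begin{equation}\label{cot}
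\sum\E\|\xi_i\|^2\le K^{2r}\,\E\Bigl\|\sum\xi_i\Bigr\|^2\qquad\text{if }m\le k^r.
\end{equation}
For $r=1$, insert random signs and use the parallelogram law. The general case follows by induction on $r$, on splitting the vectors into $k$ groups.

Let $Q$ be a projection of rank $n\ge1$ with basis $(\phi_l)$, and let $m\ge2n^2$. Put $\nu=\frac12(1+\frac1n\sum\phi_l^2)$, and let $\omega_1,\dots,\omega_m$ be independent points with law $\nu\mu$. For a function $p$ write
\[
\hat p_i=\frac{p(\omega_i)}{\sqrt{m\nu(\omega_i)}},\qquad
\sigma(p)^2=\E\Bigl\|\sum_i\gamma_i\hat p_i\Bigr\|^2,\qquad
\xi_Q=\sum_l\gamma_l\int\phi_lf,
\]
where the $\gamma_i$ are further independent standard Gaussian variables. Then $\sigma$ is a seminorm, depending on $Q$ and $m$, and $\E\sum\|\hat p_i\|^2=\|p\|_2^2$.

\begin{lemma}\label{sample}
We have $\sigma(Qf)^2\le2\E\|\xi_Q\|^2$. Also $e_n(Y)\le2d_{2n^2}(Y)$ for every space $Y$.
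\end{lemma}

\begin{proof}
Let $\phi=(\phi_l):\Omega\to\ell_2^n$ and $\Sigma=\sum_i\hat\phi_i\otimes\hat\phi_i$. Then $\E\Sigma=I$, and
\[
\E\|\Sigma-I\|_{HS}^2\le\frac1m\int\frac{|\phi|^4}{\nu}\,d\mu\le\frac{2n^2}m\le1.
\]
So $\E\|\Sigma\|\le2$. Given the points $\omega_i$, the vector $\sum\gamma_i\hat\phi_i$ is Gaussian with covariance $\Sigma\le\|\Sigma\|I$. This proves the first assertion.

For the second, let $x\in L_2(Y)$ and $x^*\in L_2(Y^*)$, and mark an independent second sample with primes. Then
\[
\int\ip{x^*}{Qx}=\E\sum_{i,k}\ip{\hat\phi_i}{\hat\phi_k'}\ip{\hat x_i^*}{\hat x_k'}.
\]
The matrix $(\ip{\hat\phi_i}{\hat\phi'_k})$ has norm at most $\|\Sigma\|^{1/2}\|\Sigma'\|^{1/2}$, and the $\hat x_k'$ span a space of dimension at most $m$. So the double sum is at most
\[
d_m(Y)\Bigl(\|\Sigma\|\sum\|\hat x_i^*\|^2\Bigr)^{1/2}\Bigl(\|\Sigma'\|\sum\|\hat x_k'\|^2\Bigr)^{1/2}.
\]
By independence and the Cauchy--Schwarz inequality, its mean is at most $2d_m(Y)\|x^*\|_2\|x\|_2$.
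\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Let $c=1/(100\log(2K))$. Suppose that $X$ satisfies \eqref{eqA} and has Gaussian type 2 constant $T$. Then $\sigma(p)\le T\|p\|_2$ for all $p\in L_2(X)$. Also $\E\|\xi_Q\|^2\le T^2$ for every $Q$, because $\xi_Q$ is distributed as a conditional expectation of $\sum_\omega\gamma_\omega\mu(\omega)^{1/2}f(\omega)$.

Put $n_j=2^{2^j}$, $r_j=\lceil c\log j\rceil$ and $m_j=\lfloor n_j^{1/r_j}\rfloor$. For large $j$ we have $m_j\ge j$ and $m_j^{2r_j}\ge n_j$. Since $\log^{(3)}m_j\le\log j$, \eqref{eqA} gives a subspace $Y_j$ of codimension at most $n_j$ with $d_{m_j}(Y_j)\le K$.

Choose a finite partition $\mathcal F$ of $\Omega$ with $\|g-\E_{\mathcal F}g\|_2<\tau/(1+4KT)$. Starting from a large index, construct increasing $S$-invariant subspaces $\mathcal K_j\supset L_2(\mathcal F)$ with $\dim\mathcal K_j\le n_j$, such that $\mathcal K_{j+1}$ contains $\ip{y^*}{f}$ for all $y^*\in Y_j^\perp$. This is possible because $4n_j\le n_{j+1}$. Let $Q_j$ be the projection onto $\mathcal K_j$. By \eqref{nil},
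\[
\tau=\int\ip{g-\E_{\mathcal F}g}{f-Q_jf}.
\]
So we have a contradiction as soon as $\|f-Q_jf\|_2\le1+4KT$ for some $j$.

Let $p_j=(Q_{j+2}-Q_{j+1})f$, and let $\xi_j$ be independent copies of the vectors $\xi_{Q_{j+2}-Q_{j+1}}$. For $j\ge J$, each of $f-Q_{j+1}f$, $p_j$ and $\xi_j$ takes its values in $Y_J$. Since $2n_{j+2}^2\le m_j^{18r_j}$, \eqref{cot} and Lemma \ref{sample} give
\[
\|p_j\|_2\le\sqrt2K^{18r_j}(\E\|\xi_j\|^2)^{1/2}\le\sqrt2K^{18}j^{1/5}(\E\|\xi_j\|^2)^{1/2}.
\]
Applying \eqref{cot} in $Y_J$ gives $\sum_{J\le j<2J}\E\|\xi_j\|^2\le K^2T^2$. Therefore
\[
\sum_{J\le j<2J}\|p_j\|_2=O(J^{7/10}).
\]
Let $J$ be large and $b=\lceil\log J\rceil$. Then there is an interval $[j,j+b)\subset[J,2J)$ for which $p=p_j+\dots+p_{j+b-1}$ has $\|p\|_2\le1$. Write
\[
f=Q_{j+1}f+p+\rho,\qquad\rho=f-Q_{j+b+1}f.
\]
The function $\rho$ takes its values in $Y_{j+b}$, and
\[
m_{j+b}\ge n_j^{2^b/(2r_{2J})}\ge n_j^5\ge2n_{j+1}^2.
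\]
Use the seminorm $\sigma$ belonging to $Q_{j+1}$ and $m=2n_{j+1}^2$. By \eqref{cot} with $r=1$ and Lemma \ref{sample},
\[
\|\rho\|_2\le K\sigma(\rho)\le K\bigl(\sigma(f)+\sigma(Q_{j+1}f)+\sigma(p)\bigr)\le4KT.
\]
Hence $\|f-Q_{j+1}f\|_2\le1+4KT$.
\end{proof}

The other two converses use conditional expectations.

\begin{lemma}\label{mart}
If $M_0,\dots,M_J$ is a $Y$-valued martingale with respect to finite partitions, then
\[
\sum_{j=1}^J\|M_j-M_{j-1}\|_2^2\le4d_{2^J}(Y)^2\|M_J\|_2^2.
\]
\end{lemma}

\begin{proof}
Label the binary tree of depth $J$ at random. The root receives an atom of the initial partition, chosen according to $\mu$. The two children of a vertex labelled $A$ receive, independently, atoms of the next partition chosen according to $\mu(\cdot\,|A)$. Let $\bar M(v)$ be the average of the values of $M_J$ on the labels of the leaves below $v$.

For fixed labels, $\bar M$ is a martingale along a uniformly chosen branch $(v_j)$, with values in a space of dimension at most $2^J$. So
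\[
\sum_j\Ave\|\bar M(v_j)-\bar M(v_{j-1})\|^2\le d_{2^J}(Y)^2\Ave\|\bar M(v_J)\|^2.
\]
Now average over the labels. The right side becomes $d_{2^J}(Y)^2\|M_J\|_2^2$. On the left, $\bar M(v_j)-\bar M(v_{j-1})$ is half the difference of the values of $\bar M$ at $v_j$ and at its sibling. Given the labels of $v_0,\dots,v_j$, its mean is therefore $\frac12(M_j-M_{j-1})$. Jensen's inequality completes the proof.
\end{proof}

From now on $n_k=\lfloor\tow(2k)\rfloor$. Suppose that for each large $k$ we are given a subspace $Y_k\subset X$ of codimension at most $n_k$. An Auerbach basis of $X/Y_k$ gives an operator $P_k=\sum_ly_{kl}^*\otimes y_{kl}$, with at most $n_k$ terms, such that $\|y_{kl}^*\|\le1$, $\|y_{kl}\|\le2$ and $(I-P_k)X\subset Y_k$.

\begin{lemma}\label{filt}
There are successively finer finite partitions $\mathcal F_k$ and projections $Q_k$ of rank at most $n_k$, for $k\ge k_0$, with the following properties. Write $f_k=\E_{\mathcal F_k}f$ and $\Delta f_k=f_{k+1}-f_k$, and similarly for $g$. Then
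\begin{equation}\label{main}
\tau/4\le\|\Delta g_k\|_2\,\|Q_k\Delta f_k\|_2.
\end{equation}
Moreover, if $Q$ is a projection or the identity, then
\begin{equation}\label{small}
\|QP_k(f_j-f_{j'})\|_2\le2n_k^{-2}\qquad(j,j'>k).
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite partition on which $f$ is approximated by its conditional expectation to within $\tau/4$ in $L_2(X)$. Call it $\mathcal F_{k_0}$, where $k_0\ge1$ is so large that it has at most $n_{k_0}$ atoms and $12/n_{k_0}\le\tau/4$. Every refinement $\mathcal F_k$ then has $\|f-f_k\|_2\le\tau/2$.

Suppose that $\mathcal F_k$ has at most $n=n_k$ atoms, and let $\mathcal K=L_2(\mathcal F_k)$. Let $Q_k$ be the projection onto $(\mathcal K+S\mathcal K)\ominus\mathcal K$, with basis $(\phi_l)$. By \eqref{nil},
\begin{equation}\label{big}
\Bigl|\sum_l\Bigl\langle\int\phi_lg,\int\phi_lf\Bigr\rangle\Bigr|=\Bigl|\int\ip{g}{f_k}\Bigr|\ge\tau/2.
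\end{equation}

We refine $\mathcal F_k$ in two ways. For each $l$, separate the set $\{|\phi_l|>n^2\}$ and divide its complement into sets on which $\phi_l$ oscillates by at most $n^{-2}$. Also divide $\Omega$ into sets on which $\ip{y_{kl}^*}{f}$ oscillates by at most $n^{-3}$. Each of these at most $2n$ functions needs at most $n^5$ sets. So the common refinement $\mathcal F_{k+1}$ has at most $n^{10n+1}\le n_{k+1}$ atoms. For $j,j'>k$ we have $|\ip{y_{kl}^*}{f_j-f_{j'}}|\le n^{-3}$ pointwise. This gives \eqref{small}, since $Q$ is a contraction on scalar functions.

Each $\phi_l$ is within $2n^{-2}$ in $L_1$ of an $\mathcal F_{k+1}$-measurable function, so $\|\phi_l-\E_{\mathcal F_{k+1}}\phi_l\|_1\le4n^{-2}$. Since $\phi_l\perp\mathcal K$,
\[
\Bigl\|\int\phi_lf-\int\phi_l\Delta f_k\Bigr\|=\Bigl\|\int(\phi_l-\E_{\mathcal F_{k+1}}\phi_l)f\Bigr\|\le4n^{-2},
\]
and the same holds for $g$. Hence the sum in \eqref{big} differs from $\int\ip{\Delta g_k}{Q_k\Delta f_k}$ by at most $12/n\le\tau/4$. This proves \eqref{main}.
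\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Apply Lemma \ref{filt} with $Y_k=X$. By Lemma \ref{sample}, $e_{n_k}(X)\le2d_{\tow(2k+1)}(X)$. So \eqref{main} and Lemma \ref{mart} give
\[
\frac\tau8\sum_{k=k_0}^J\frac1{d_{\tow(2k+1)}(X)}\le\sum_{k=k_0}^J\|\Delta f_k\|_2\|\Delta g_k\|_2\le4d_{2^J}(X)\,d_{2^J}(X^*).
\]
An $n$-dimensional subspace of $X^*$ is 3-normed by $5^n$ vectors of $X$, so $d_n(X^*)\le3d_{5^n}(X)$. Since $d_n(X)$ is nondecreasing, \eqref{eqC} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Suppose that \eqref{eqB} holds with $c=48\log(5K^2)$. We claim that for every large $k$ there is a subspace $Y_k$ of codimension at most $n_k$ with
\begin{equation}\label{claim}
d_{n_k}(Y_k)\le K,\qquad e_{n_{k+1}}(Y_k)\le10K^3k^{1/4}.
\end{equation}

Put $\delta=c/(4\log k)$, $r=\lceil3/\delta\rceil$, $t_i=\tow(2k+i\delta)$ and $m_i=\lfloor t_i\rfloor$. For $0\le i\le r$, \eqref{eqB} gives $H_X(m_i,K)\le t_{i-2}$, and \eqref{growth} gives $2t_{i-1}^2\le m_i$. Taking successive intersections, we find subspaces $U_0\supset\dots\supset U_r$ with $d_{m_i}(U_i)\le K$, where $U_0$ has codimension at most $n_k$ and $U_{i+1}$ has codimension at most $t_{i-1}$ in $U_i$.

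Let $N=n_{k+1}$. Since $2N^2\le m_r$, Lemma \ref{sample} gives $e_N(U_r)\le2K$. Now let $x\in L_2(U_i)$, where $i<r$. Let $Q$ be the projection onto the span of the functions $\ip{y^*}{x}$, where $y^*\in U_i^*$ vanishes on $U_{i+1}$. Its rank is at most $t_{i-1}$, so $\|Qx\|_2\le2K\|x\|_2$ by Lemma \ref{sample}. The function $Qx$ takes its values in a $K$-Euclidean subspace, and $x-Qx$ takes its values in $U_{i+1}$. Hence
\[
e_N(U_i)\le2K^2+3Ke_N(U_{i+1})\le5K^2e_N(U_{i+1}).
\]
Thus $e_N(U_0)\le2K(5K^2)^r\le10K^3k^{1/4}$, and $Y_k=U_0$ satisfies \eqref{claim}.

Apply Lemma \ref{filt} to these subspaces. Split $\Delta f_{k+1}$ by means of $P_k$, and use $\|\Delta g_{k+1}\|_2\le2$ together with \eqref{main} and \eqref{small}. We obtain
\[
\tau/8\le2n_k^{-2}+e_{n_{k+1}}(Y_k)\bigl(\|\Delta f_{k+1}\|_2+2n_k^{-2}\bigr).
\]
By \eqref{claim} there is $c'>0$ such that $\|\Delta f_j\|_2\ge c'j^{-1/4}$ for all large $j$. Hence $\sum_{j=k+1}^{2k}\|\Delta f_j\|_2^2\to\infty$.

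On the other hand, $(I-P_k)(f_j-f_{k+1})$, $k+1\le j\le2k+1$, is a $Y_k$-valued martingale whose terms have $L_2$-norm at most 3. Also $d_{2^k}(Y_k)\le K$. By Lemma \ref{mart} and \eqref{small},
\[
\sum_{j=k+1}^{2k}\|\Delta f_j\|_2^2\le72K^2+8kn_k^{-4}.
\]
This is a contradiction.
\end{proof}

Theorems \ref{A} and \ref{B} determine the critical growth of $H_X$ in their classes up to the constant $c$, and they show that this constant can be traded against $K$. Two finer questions are not settled here. First, the space of \cite{CGJ} has an unconditional basis, and we make no such claim for our space $Z$. We do not know whether $m^{\log\log m}$ can be lowered when the ambient space is required to have one. Second, Theorem \ref{C} decides every rate for $d_n$ on the logarithmic scale described after it, but Remark \ref{series} shows that divergence of $\sum1/d_{\tow(k)}(X)$ does not by itself imply the a.p. We have no exact criterion for series which diverge more slowly than a power of $\log^*$.

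\end{document}
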